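# Exact Dynamic Programming for Piecewise Constant Fitting using a Backward Sweep

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a signal $P_1,\dots,P_n\in\mathbb R$ and a penalty $C\ge 0$, we seek a signal $F$ that minimizes

$$\sum_{i=1}^n (P_i-F_i)^2+C\cdot|\{i:F_i\ne F_{i+1}\}|. \tag{1}$$

The standard dynamic program for this problem takes $O(n^2)$ time. Miller, Peng, Schwartz and Tsourakakis approximate its values within additive error $\epsilon$ in $\tilde O(n^{1.5}\log(U/\epsilon))$ time, where $U$ bounds the magnitude of the input. Their proof relies on four-dimensional halfspace range searching.

We give an elementary, self-contained proof of a stronger statement: the values can be computed exactly in $O(n\log^2 n)$ time. The only data structures are a search tree and a heap, and the key step is to complete a square. The result also implies their $O(n\log^2 n/\epsilon)$ bound for multiplicative approximation.

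## 1 Introduction

Many dynamic programs can be accelerated because their transition costs satisfy the Monge inequality [1,6]. Least squares segmentation is a basic example in which this inequality fails. Its recurrence is $OPT_0=0$ and

$$OPT_i=C+\min_{0\le j<i}\Big[OPT_j+\min_{x\in\mathbb R}\sum_{k=j+1}^i(P_k-x)^2\Big]\qquad(1\le i\le n).$$

Here $j$ is the last breakpoint and $x$ is the height of the last segment. The minimum of (1) is $OPT_n-C$. The recurrence and its variant with a fixed number of segments are used to detect change points [8,11] and to build histograms [9].

The main theorem of Miller, Peng, Schwartz and Tsourakakis [15, Theorem 3] estimates every $OPT_i$ within $\epsilon i/n$, in total time $\tilde O(n^{1.5}\log(U/\epsilon))$. Their algorithm finds each value by numerical bisection and turns each bisection step into a halfspace emptiness query in $\mathbb R^4$. It answers these queries with Matoušek's data structure [14], maintained under insertions. An induction then bounds the accumulated error.

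Our proof needs no range searching, numerical bisection or error analysis. We keep the height $x$ as a variable, so that a block of candidate breakpoints becomes a left-to-right list of parabolic arcs. An arc that is useless at time $i$ is also useless at all earlier times. If we visit the times in decreasing order, the list therefore only shrinks, and each minimum is found by one search in it. This gives an exact $O(n\log^2 n)$ algorithm. As in [15], arithmetic operations and comparisons of real numbers have unit cost.

Section 2 reviews earlier work and proves the one standard fact that we need. Section 3 gives the algorithm and its analysis, and Section 4 concludes. The Appendix has two remarks on arithmetic.

## 2 Background

We first discuss previous algorithms and the origin of our ingredients, and then lower envelopes.

### 2.1 Speeding up Dynamic Programming

Besides the additive result, [15] gives a $(1+\epsilon)$-approximation in $O(n\log^2 n/\epsilon)$ time through a decomposition into Monge problems. Its conference version improves the additive bound to $\tilde O(n^{4/3+\delta}\log(U/\epsilon))$, still by range searching, and the multiplicative bound to $O(n\log n/\epsilon)$. Lokshtanov, Suri and Xue [12] obtain a $(1+\epsilon)$-approximation in $O(\frac n\epsilon\log\frac1\epsilon)$ time. For fixed $\epsilon$ the last two bounds are smaller than ours, but they depend polynomially on $1/\epsilon$, so they do not yield the additive theorem. Chen [5] solves partitioning recurrences exactly in near-linear time when there are few violations of the Monge inequality. We make no such assumption.

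Closest to our method is *functional pruning*, due to Rigaill [16] and Johnson [10] and developed by Maidstone et al. [13]. It represents the candidate breakpoints by a lower envelope of parabolas in $x$, and we take this representation from there. Those algorithms scan the envelope at every step. Like the pruning method of [11], they are exact but quadratic in the worst case. We know of no earlier exact algorithm with a subquadratic worst-case bound.

Our other ingredients are also familiar. Testing an element against its two neighbors is the idea of Graham's scan [7]. Scheduling such tests by their failure times is the idea of kinetic data structures [3], and Skyum [17] uses a similar deletion order to find smallest enclosing circles. The outer recursion is the usual reduction of an insertion-only problem to static ones (compare [4]). What we add is the observation that these tools apply to the present recurrence, because of the monotonicity in Lemma 1.

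### 2.2 Lower Envelopes of Parabolas

The following fact is classical (see [2]). We include its proof.

**Theorem 1.** *Consider $N$ polynomials of degree at most two whose coefficients of $x^2$ are distinct. In $O(N\log N)$ time one can cut $\mathbb R$ into at most $2N-1$ closed intervals, called pieces, and label each piece with a polynomial that is smallest throughout it.*

*Proof.* Let $f$ have the largest coefficient of $x^2$. For every other polynomial $f'$ the difference $f-f'$ is convex, so $\{f\le f'\}$ is an interval, possibly empty. The set on which $f$ is smallest is the intersection of these intervals. Adding $f$ to the envelope of the others thus overwrites one interval and adds at most two pieces. The count follows by induction.

To compute the envelope, recurse on two halves of the family and merge the two lists from left to right. Between consecutive endpoints we compare just two polynomials, which cross at most twice. We join adjacent pieces with the same label. The merge takes linear time. ∎

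## 3 Proposed Method

Write $S_i=P_1+\dots+P_i$ and, following [15], $DP_i=OPT_i-\sum_{k\le i}P_k^2$. Expanding the square in the recurrence gives $DP_0=0$ and

$$DP_i=C+\min_{j<i}\,[DP_j+w(j,i)], \tag{2}$$

where

$$w(j,i)=\min_x\big[(i-j)x^2-2(S_i-S_j)x\big]=-\frac{(S_i-S_j)^2}{i-j}.$$

We first evaluate all transitions from one block of indices to a later block. A short recursion then solves (2).

### 3.1 $O(N\log N)$ algorithm for the transitions between two blocks

Let $J$ and $I$ be blocks of consecutive indices with $\max J<\min I$, and let $N=|I|+|J|$. Given arbitrary reals $a_j$ for $j\in J$, we want

$$B_i=\min_{j\in J}\,[a_j+w(j,i)]\qquad\text{for all } i\in I.$$

Exchanging the minima over $j$ and $x$ gives

$$B_i=\min_x\,[g(x)+ix^2-2S_ix],\qquad\text{where}\quad g(x)=\min_{j\in J}\,[a_j-jx^2+2S_jx].$$

Let $X_1,\dots,X_m$ be the pieces of $g$ from left to right. By Theorem 1, $m<2N$. For a *time* $t\in I$ and a real $s$, define

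$$\phi_q(t,s)=\min_{x\in X_q}\,[g(x)+tx^2-2sx]. \tag{3}$$

Then $B_i=\min_q\phi_q(i,S_i)$. If a minimizing piece $q$ has label $j$, then $B_i=\phi_q(i,S_i)\ge a_j+w(j,i)\ge B_i$. So it suffices to find such a piece.

For $p<q<r$, call $q$ **visible** between $p$ and $r$ at time $t$ if

$$\phi_q(t,s)<\min\{\phi_p(t,s),\phi_r(t,s)\}\quad\text{for some } s\in\mathbb R.$$

Otherwise call it **hidden**.

Visibility can be tested in $O(1)$ time. If $X_q$ has label $j$, then $t>j$, so the minimum in (3) is attained at the point of $X_q$ nearest to $(s-S_j)/(t-j)$. Hence $\phi_q(t,\cdot)$ consists of at most three explicit polynomials of degree at most two. The test amounts to solving two quadratic inequalities on each of at most seven intervals.

The next lemma contains all the structure that we use.

**Lemma 1.** *Suppose that $q$ is visible between $p$ and $r$ at time $t$. Then*

*(a) $q$ is visible between $p$ and $r$ at every time $t'\ge t$;*

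*(b) $\phi_q(t,s')<\max\{\phi_p(t,s'),\phi_r(t,s')\}$ for every $s'\in\mathbb R$.*

*Proof.* Let $s$ witness the visibility, and let $y\in X_q$ attain $\phi_q(t,s)$. Replacing $(t,s)$ by $(t',s')$ adds

$$\Delta(x)=(t'-t)x^2-2(s'-s)x$$

to the function minimized in (3). If $k\in\{p,r\}$ and $\Delta(x)\ge\Delta(y)$ for all $x\in X_k$, then

$$\phi_q(t',s')\le\phi_q(t,s)+\Delta(y)<\phi_k(t,s)+\Delta(y)\le\phi_k(t',s'). \tag{4}$$

For (a), choose $s'=s+(t'-t)y$. Then $\Delta(x)-\Delta(y)=(t'-t)(x-y)^2\ge0$, so (4) holds for both $p$ and $r$.

For (b), take $t'=t$. Then $\Delta$ is linear and $y$ lies between $X_p$ and $X_r$, so (4) holds for at least one of $p$ and $r$. ∎

Algorithm 1 keeps a sorted list $L$ of pieces. For each $q\in L$ other than the first and the last, let $e(q)$ be the latest time in $I$ at which $q$ is hidden between its two current neighbors in $L$. Set $e(q)=-\infty$ if there is no such time. By Lemma 1(a), $q$ is hidden between these neighbors at time $t\in I$ exactly when $t\le e(q)$. Binary search over $I$ therefore finds $e(q)$ in $O(\log N)$ time.

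**Algorithm 1.** Backward sweep

```
compute the pieces of g;  L ← (1, ..., m);  compute the values e(q)
for i = max I down to min I do
    while some q in L has e(q) ≥ i do
        delete q from L and update e for its two former neighbors
    search L for a piece q that minimizes φ_q(i, S_i)
    B_i ← a_j + w(j, i), where j is the label of q
```

**Lemma 2.** *Algorithm 1 computes every $B_i$, with a minimizing index $j$, in $O(N\log N)$ time.*

*Proof.* A piece deleted in round $i$ is hidden between its neighbors at every time $t\le i$. Its deletion thus leaves $\min_{q\in L}\phi_q(t,s)$ unchanged for all $t\le i$ and all $s$. Since the rounds run in decreasing order, $\min_{q\in L}\phi_q(i,S_i)=B_i$ throughout round $i$.

When the while loop ends, every interior element of $L$ is visible between its neighbors at time $i$. Abbreviate $\phi_q(i,S_i)$ to $\phi_q$. By Lemma 1(b), consecutive elements $p,q,r$ of $L$ satisfy

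$$\phi_p\le\phi_q\ \Longrightarrow\ \phi_q<\phi_r.$$

So once the values along $L$ stop decreasing, they never decrease again. Comparing an element with its successor therefore tells us on which side a minimum lies. Store $L$ in a balanced search tree with links between neighbors. One descent of the tree then finds a minimum in $O(\log N)$ time.

Store the values $e(q)$ in a heap. There are at most $m$ deletions, at most $3m$ computations of $e$, and $|I|$ searches. Each costs $O(\log N)$, and the envelope costs $O(N\log N)$. ∎

### 3.2 $O(n\log^2 n)$ algorithm to solve the recurrence exactly

Set $D_0=0$ and $D_1=\dots=D_n=\infty$, and call `Solve(0, n)`.

**Algorithm 2.** `Solve(l, h)`

```
if l = h then return
c ← ⌊(l + h)/2⌋
Solve(l, c)
run Algorithm 1 with J = {l, ..., c}, I = {c+1, ..., h} and a_j = D_j
for each i in I do  D_i ← min(D_i, C + B_i)
Solve(c+1, h)
```

**Theorem 2.** *Algorithm 2 runs in $O(n\log^2 n)$ time and ends with $D_i=DP_i$ for all $0\le i\le n$.*

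*Proof.* By Lemma 2 the running time satisfies $T(N)=T(\lceil N/2\rceil)+T(\lfloor N/2\rfloor)+O(N\log N)$, which gives the bound.

We prove $D_i=DP_i$ by induction on $i$, the case $i=0$ being clear. Each pair $j<i$ has $j\in J$ and $i\in I$ in exactly one call. When that call runs Algorithm 1, its left half has been solved, so $D_j$ already has its final value. That value is $DP_j$ by induction. Hence the final value of $D_i$ is $C+\min_{j<i}[DP_j+w(j,i)]$, which is $DP_i$ by (2). ∎

Recording the minimizing indices gives an optimal segmentation, and the segment means give an optimal $F$. Both results of [15] follow.

**Corollary 1.** *For every $\epsilon>0$, one can compute in $O(n\log^2 n)$ time values $\widetilde{DP}_i$ such that*

$$|DP_i-\widetilde{DP}_i|\le\frac{\epsilon i}{n}\qquad(1\le i\le n),$$

*together with a segmentation whose cost is within additive error $\epsilon$, and within a factor $1+\epsilon$, of the optimum.*

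*Proof.* Take $\widetilde{DP}_i=D_i$ and an optimal segmentation. All errors are zero. ∎

The running time does not depend on $U$ or $\epsilon$. It lies within $\tilde O(n^{1.5}\log(U/\epsilon))$ and, for $\epsilon\le1$, within $O(n\log^2 n/\epsilon)$.

## 4 Conclusions

The approximation guarantees of [15] follow from an elementary exact algorithm. This also supplies the faster exact algorithm that [15] leaves for future work.

Lemma 2 allows arbitrary values $a_j$, so the method also applies when the number of segments is limited to $k$. Each layer of that dynamic program has the form $\min_{j<i}[a_j+w(j,i)]$, with $a_j$ taken from the previous layer, and the recursion of Algorithm 2 evaluates it in $O(n\log^2 n)$ time. An exact V-optimal histogram with $k$ buckets can therefore be found in $O(kn\log^2 n)$ time, compared with $O(kn^2)$ in [9]. We leave open whether (1) can be minimized exactly in $O(n\log n)$ time.

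## References

1. A. Aggarwal, M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2, 1987.
2. M. J. Atallah. Some dynamic computational geometry problems. *Computers & Mathematics with Applications* 11, 1985.
3. J. Basch, L. J. Guibas, J. Hershberger. Data structures for mobile data. *J. Algorithms* 31, 1999.
4. J. L. Bentley, J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms* 1, 1980.
5. Y. Chen. Min-plus products and dynamic programming with few violations of the adjacent Monge inequalities. arXiv:2611.34733, 2026.
6. D. Eppstein, Z. Galil, R. Giancarlo. Speeding up dynamic programming. *FOCS*, 1988.
7. R. L. Graham. An efficient algorithm for determining the convex hull of a finite planar set. *Information Processing Letters* 1, 1972.
8. B. Jackson et al. An algorithm for optimal partitioning of data on an interval. *IEEE Signal Processing Letters* 12, 2005.
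9. H. V. Jagadish, N. Koudas, S. Muthukrishnan, V. Poosala, K. Sevcik, T. Suel. Optimal histograms with quality guarantees. *VLDB*, 1998.
10. N. A. Johnson. A dynamic programming algorithm for the fused lasso and $L_0$-segmentation. *J. Computational and Graphical Statistics* 22, 2013.
11. R. Killick, P. Fearnhead, I. A. Eckley. Optimal detection of changepoints with a linear computational cost. *J. American Statistical Association* 107, 2012.
12. D. Lokshtanov, S. Suri, J. Xue. Efficient algorithms for least square piecewise polynomial regression. *ESA*, 2021.
13. R. Maidstone, T. Hocking, G. Rigaill, P. Fearnhead. On optimal multiple changepoint algorithms for large data. *Statistics and Computing* 27, 2017.
14. J. Matoušek. Reporting points in halfspaces. *FOCS*, 1991.
15. G. L. Miller, R. Peng, R. Schwartz, C. E. Tsourakakis. Approximate dynamic programming using halfspace queries and multiscale Monge decomposition. arXiv:1003.4942, 2010. Conference version in *SODA*, 2011.
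16. G. Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{max}$ change-points. arXiv:1004.0887, 2010.
17. S. Skyum. A simple algorithm for computing the smallest enclosing circle. *Information Processing Letters* 37, 1991.

## Appendix

**Square roots are not needed as a primitive.** The values $D_i$ are computed by rational operations. Square roots occur only in the endpoints of pieces and in the quantities compared during merges, visibility tests and searches. Each endpoint is a root of the difference of two of the original parabolas, so it can be stored symbolically. Every comparison thus asks for the sign of an expression of bounded size. After clearing denominators, write the expression as $\alpha+\beta\sqrt\gamma$ with $\sqrt\gamma$ an outermost root. Its sign is determined by the signs of $\alpha$, $\beta$, $\gamma$ and $\alpha^2-\beta^2\gamma$, which involve one root fewer. So each comparison takes $O(1)$ ordinary arithmetic operations.

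**The stored values can be kept short.** If limited precision is preferred to exact values, round $D_l$ to the nearest multiple of $\epsilon/n$ in the call `Solve(l, l)`. Lemma 2 still applies, since it allows arbitrary $a_j$. A minimum changes by at most the largest change in its arguments, so each index adds at most $\epsilon/n$ to the error. As in [15], induction gives $|DP_i-D_i|\le\epsilon i/n$.
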